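\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,bm}

\newcommand{\clb}{\mathcal{B}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clo}{\mathcal{O}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\bm{\Theta}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cran}{\overline{\operatorname{ran}}\,}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
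\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Characteristic functions of arbitrary tuples]{Characteristic functions of arbitrary commuting contractions in polydiscs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debnath, Pradhan and Sarkar attached an inner characteristic function on the polydisc to each commuting tuple of contractions that is pure, satisfies Szeg\H{o} positivity, and has mutually orthogonal defect spaces. We remove all three hypotheses. Every commuting tuple of contractions has a characteristic function that extends theirs and is a complete unitary invariant. It is a triangular matrix of analytic functions between Kre\u{\i}n spaces, and it has a single entry when the tuple is pure. We determine when these spaces are Hilbert spaces, and in that case we prove the full Sz.-Nagy--Foias correspondence. In particular, the formula of Debnath, Pradhan and Sarkar represents every purely contractive analytic function on the polydisc, inner or not.
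\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The model theory of Sz.-Nagy and Foias is a dictionary between operators and analytic functions. It assigns to each completely non-unitary contraction a purely contractive analytic function on the unit disc $\D$, and this assignment is a bijection between the natural equivalence classes \cite[Chapter VI]{NF}. Pure contractions correspond to inner functions. Debnath, Pradhan and Sarkar \cite{DPS} have carried this last part of the dictionary over to the polydisc $\D^n$. Their theorem has three hypotheses, and our aim is to remove them.

We first recall their result. A \emph{tuple} will always mean an $n$-tuple $T=(T_1,\dots,T_n)$ of commuting contractions on a separable complex Hilbert space $\clh$, and $\cong$ denotes joint unitary equivalence. Put $I_n=\{1,\dots,n\}$. For a contraction $X$, put $D_X=(I-X^*X)^{1/2}$ and $\Delta_X(Y)=XYX^*$. For $A\subseteq I_n$, let
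\[
\bS_A^{-1}(T,T^*)=\prod_{i\in A}(I-\Delta_{T_i})(I_\clh),\qquad R_A(z)=\prod_{i\in A}(I-z_iT_i^*)^{-1}.
\]
When $A=I_n$ we write $\bS_n^{-1}(T,T^*)$ and $R(z)$, and we set
\[
D_{T^*}=|\bS_n^{-1}(T,T^*)|^{1/2},\qquad \cld_{T^*}=\cran D_{T^*}.
\]
The \emph{joint defect operator} of \cite{DPS} is the self-adjoint operator $\Gamma_T$ on $\clh^n$ with entries
\[
(\Gamma_T)_{jj}=\prod_{k\neq j}(I-\Delta_{T_k})(D_{T_j}^2),\qquad
(\Gamma_T)_{ij}=\prod_{k\neq i,j}(I-\Delta_{T_k})([T_j,T_i^*])\quad(i\neq j).
\]
It is denoted there by $\bm D_T^2$, but for us it need not be positive. A \emph{Beurling tuple} is a tuple with the following three properties:
\begin{itemize}
\item[(P)] $T$ is \emph{pure}, that is, $T_i^{*m}\to0$ strongly for each $i$;
\item[(S)] $\bS_n^{-1}(T,T^*)\geq0$;
\item[(O)] $D_{T_i}D_{T_j}=0$ for all $i\neq j$.
\end{itemize}
For a Beurling tuple, it is shown in \cite{DPS} that $\Gamma_T\geq0$ and that, with $\bm D_T=\Gamma_T^{1/2}$, the formula
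\begin{equation}\label{DPS}
\Theta_T(z)\bm D_T\tilde h=D_{T^*}R(z)\sum_{j=1}^n(z_j-T_j)\prod_{i\neq j}(I-z_iT_i^*)h_j\qquad(\tilde h=(h_j)\in\clh^n)
\end{equation}
defines an inner function on $\D^n$. This function is a complete unitary invariant. Up to a unitary constant summand, every inner function arises in this way.

\begin{question}\label{quest}
Three problems remain.
\begin{enumerate}
\item Does the theory extend to tuples that need not satisfy any of (P), (S) and (O)?
\item For which tuples can this be done with Hilbert coefficient spaces?
\item Which contractive analytic functions on $\D^n$ are then obtained?
\end{enumerate}
\end{question}

Two difficulties arise in (1). First, the defect operators are indefinite, and one cannot simply take $\bm D_T=|\Gamma_T|^{1/2}$. With that choice \eqref{DPS} is inconsistent already for a pair of $3\times3$ matrices satisfying (P) and (S); see Subsection \ref{ex:modulus}. Second, a tuple that is not pure may behave like a shift in some variables and like a unitary in the others, and \eqref{DPS} does not detect such a part; see Subsection \ref{ex:entries}.

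We therefore construct two defect spaces $\cle_A$ and $\cle_{*A}$ for each $A\subseteq I_n$. They carry signature operators $J_A$ and $J_{*A}$, which make them Kre\u{\i}n spaces. They also carry commuting unitaries indexed by $I_n\setminus A$, which stand for the variables that lie on the unit circle. The \emph{characteristic function} of $T$ is a triangular matrix
\[
\bT_T=[\Theta_{AB}]_{A\subseteq B\subseteq I_n},\qquad \Theta_{AB}:\D^A\to\clb(\cle_B,\cle_{*A}),
\]
of analytic functions. Its \emph{principal entry} is $\Theta_T=\Theta_{I_nI_n}$, and we write $J=J_{I_n}$ and $J_*=J_{*I_n}$. Our first theorem makes no assumption on the tuple.

\begin{thm}\label{A}
Let $T$ and $T'$ be arbitrary tuples.
\begin{enumerate}
\item $T\cong T'$ if and only if $\bT_T$ and $\bT_{T'}$ coincide.
\item We have $\cle_{*I_n}=\cld_{T^*}$ and $J_*=\sgn\bS_n^{-1}(T,T^*)$. There is an operator $\bm D_T:\clh^n\to\cle_{I_n}$ such that $\bm D_T^*J\bm D_T=\Gamma_T$ and \eqref{DPS} holds. Moreover,
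\begin{equation}\label{kernel}
J_*-\Theta_T(z)J\Theta_T(w)^*=\prod_{i=1}^n(1-z_i\bar w_i)\,D_{T^*}R(z)R(w)^*D_{T^*}.
\end{equation}
\item If $T$ is pure, then $\cle_A=\cle_{*A}=\{0\}$ for $A\neq I_n$, so that $\Theta_T$ is the only entry. If $T$ is a Beurling tuple, then $\Theta_T$ coincides with the characteristic function of \cite{DPS}.
\end{enumerate}
\end{thm}

The identity \eqref{DPS} belongs to a family of explicit formulas that determine $\Theta_T$ on a dense subspace (Theorem \ref{formula}).

Call $T$ a \emph{Brehmer tuple} if $\bS_A^{-1}(T,T^*)\geq0$ for all $A\subseteq I_n$. Call it \emph{completely non-unitary} (c.n.u.) if it has no nonzero reducing subspace on which all the $T_i$ are unitary. The next theorem answers (2). The Schur matrices in it are the triangular matrices, without the row and column indexed by $\emptyset$, whose multiplication operators are contractions (Definition \ref{def:schur}).

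\begin{thm}\label{B}
All the signature operators of $T$ are identities if and only if $T$ is a Brehmer tuple satisfying \textup{(O)}. For such $T$, let $\bT_T^\circ$ be the matrix $\bT_T$ with the row indexed by $\emptyset$ deleted. Then $T\mapsto\bT_T^\circ$ induces a bijection from the unitary equivalence classes of c.n.u.\ Brehmer tuples satisfying \textup{(O)} onto the coincidence classes of purely contractive Schur matrices.
\end{thm}

The matrix $\bT_T^\circ$ reduces to its principal entry exactly when
\begin{itemize}
\item[(L)] $D_{T_i}T_j^{*m}\to0$ and $D_{T_i^*}T_j^{*m}\to0$ strongly as $m\to\infty$, for all $i\neq j$.
\end{itemize}
This condition follows from (P), and it is vacuous when $n=1$. It leads to the answer to (3). Recall that a contractive analytic function $\Theta$ is \emph{purely contractive} if $\|\Theta(0)\xi\|<\|\xi\|$ for all $\xi\ne0$.

\begin{thm}\label{C}
Let $T$ be a c.n.u.\ tuple satisfying \textup{(S)}, \textup{(O)} and \textup{(L)}. Then $\Gamma_T\geq0$. With $\bm D_T=\Gamma_T^{1/2}$ and $\bm\cld_T=\cran\bm D_T$, formula \eqref{DPS} defines a purely contractive analytic function $\Theta_T:\D^n\to\clb(\bm\cld_T,\cld_{T^*})$. The tuple $T$ is unitarily equivalent to the compression of the coordinate multiplications to
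\[
\Big(H^2_{\cld_{T^*}}(\D^n)\oplus\overline{\Lambda_TL^2_{\bm\cld_T}(\T^n)}\Big)\ominus\big\{\Theta_Tf\oplus\Lambda_Tf:f\in H^2_{\bm\cld_T}(\D^n)\big\},
\]
where $\Lambda_T=(I-\Theta_T^*\Theta_T)^{1/2}$ on $\T^n$. The map $T\mapsto\Theta_T$ induces a bijection from the unitary equivalence classes of such tuples onto the coincidence classes of all purely contractive analytic functions on $\D^n$.
\end{thm}

For $n=1$ this is the theorem of Sz.-Nagy and Foias for all c.n.u.\ contractions, of which \cite{DPS} recovers the pure case.

Apart from \cite{DPS}, the closest earlier result is that of Popescu \cite[Theorems 6.3 and 6.5]{Pop}. On the polydisc, it gives a complete invariant for those completely non-coisometric Brehmer tuples whose Berezin kernel $K_T$ admits a factorization $I-K_TK_T^*=M_\Theta M_\Theta^*$. Theorem \ref{A} needs none of these three assumptions. Ball and Sau \cite{BS} classify tuples with c.n.u.\ product by data of a different kind, namely the one-variable characteristic function of $T_1\cdots T_n$ together with auxiliary operators. Doubly commuting pure tuples are treated in \cite{BNS}. Condition (O) comes from \cite{BDDS}, whose description of Beurling quotient modules has recently been extended to infinitely many variables by Das and Rastogi \cite{DR}.

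We also borrow several ideas. For a quotient module of $H^2(\D^2)$, the form that we factor is that of the core operator of Guo and Yang \cite{GY}, and the associated Kre\u{\i}n spaces were studied by Wu, Seto and Yang \cite{WSY}. Factoring a Hermitian kernel by means of a positive majorant goes back to Schwartz \cite{Sch}. Signature operators are standard in the characteristic functions of single non-contractive operators \cite{DF}. Dilations of Brehmer tuples with one summand for each subset of $I_n$ are known \cite{CV,MV,Tim}. Finally, the space in Theorem \ref{C} is a model for the scattering subspace that Ball, Sadosky and Vinnikov \cite{BSV} associate with a Schur function. What Theorem \ref{C} adds is an intrinsic description of the tuples that act on these spaces, and the recovery of the function from the tuple.

Section \ref{sec:basic} sets up the function spaces, and Section \ref{sec:defect} constructs the defect spaces. In Section \ref{sec:char} we define $\bT_T$, prove that it is a complete invariant, and compute its principal entry. Section \ref{sec:brehmer} decides when the signatures are trivial, and Section \ref{sec:schur} proves the two bijections. The last section contains the representation of Schur functions and the examples.

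\section{Basic notions}\label{sec:basic}

In this section we fix notation and introduce the spaces on which characteristic functions act.

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. For $A\subseteq I_n$, put $A^c=I_n\setminus A$, $e_A=\sum_{i\in A}e_i$ and $T_A=\prod_{i\in A}T_i$, and define $z_A$ similarly. We denote by $\Z_+^A$ the set of multi-indices in $\Z_+^n$ supported in $A$. Thus $\Z_+^\emptyset=\{0\}$, and likewise $\D^\emptyset$ is a point. Limits over $\Z_+^A$ are limits of nets for the coordinatewise order, and limits of operators are strong. We write $\gamma<N$ if $\gamma_i<N_i$ for all $i$. For $\gamma\in\Z^n$ with positive and negative parts $\gamma^\pm$, put
\[
T(\gamma)=T^{\gamma^+}T^{*\gamma^-}.
\]

\begin{lem}\label{tele}
Let $a$ be a function from $\Z_+^n$ to a Banach space. Suppose that $a_F(\gamma)=\lim_{\alpha\in\Z_+^F}a(\gamma+\alpha)$ exists for all $F\subseteq I_n$ and $\gamma\in\Z_+^n$. Then
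\[
a(0)=\lim_{N\in\Z_+^n}\sum_{A\subseteq I_n}\ \sum_{\gamma\in\Z_+^A,\,\gamma<N}\ \sum_{E\subseteq A}(-1)^{|E|}a_{A^c}(\gamma+e_E).
\]
\end{lem}

\begin{proof}
For fixed $A$, the two inner sums telescope to
\[
\sum_{E\subseteq A}(-1)^{|E|}a_{A^c}\Big(\sum_{i\in E}N_ie_i\Big).
\]
An iterated limit equals the joint limit when the joint limit and the inner limits exist. Hence this expression tends to $\sum_{E\subseteq A}(-1)^{|E|}a_{A^c\cup E}(0)$. After summing over $A$, the coefficient of $a_F(0)$ is $\sum_{E\subseteq F}(-1)^{|E|}$, which is $1$ for $F=\emptyset$ and $0$ otherwise.
\end{proof}

For a tuple $T$ the net $T^\alpha T^{*\alpha}$ decreases, so we may define
\begin{align*}
Q_F(T)&=\lim_{\alpha\in\Z_+^F}T^\alpha T^{*\alpha},\\
\Omega_A(T)&=\prod_{i\in A}(I-\Delta_{T_i})(Q_{A^c}(T))=\lim_{\alpha\in\Z_+^{A^c}}T^\alpha\,\bS_A^{-1}(T,T^*)\,T^{*\alpha}.
\end{align*}
Lemma \ref{tele}, with $a(\gamma)=T^\gamma T^{*\gamma}h$, gives
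\begin{equation}\label{resol}
I_\clh=\lim_N\sum_{A\subseteq I_n}\ \sum_{\gamma\in\Z_+^A,\,\gamma<N}T^\gamma\,\Omega_A(T)\,T^{*\gamma}.
\end{equation}

Suppose that $S$ is a tuple of doubly commuting isometries on $\cls$. Then
\[
\Omega_A(S)=\prod_{i\in A}(I-S_iS_i^*)\prod_{j\notin A}Q_{\{j\}}(S)
\]
is a product of commuting projections. Its range $\clw_A(S)$ satisfies $S_j\clw_A(S)=\clw_A(S)$ for $j\notin A$. In this case \eqref{resol} is the Wold decomposition \cite{Slo,Sar}:
\begin{equation}\label{wold}
\cls=\bigoplus_{A\subseteq I_n}\bigoplus_{\gamma\in\Z_+^A}S^\gamma\clw_A(S).
\end{equation}
The following definition is modelled on these wandering subspaces.

\begin{defn}
A \emph{coefficient system} $\cle$ consists, for each $A\subseteq I_n$, of a Hilbert space $\cle_A$, a self-adjoint unitary $J_A$ on $\cle_A$, and commuting unitaries $U_{A,j}$, $j\notin A$, that commute with $J_A$. It is \emph{definite} if $J_A=I$ for all $A$. An \emph{isomorphism} $\tau:\cle\to\cle'$ is a family of unitaries $\tau_A:\cle_A\to\cle'_A$ that intertwine these operators.
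\end{defn}

Let $\clo(\cle)$ be the space of families $f=(f_A)$ of analytic functions $f_A:\D^A\to\cle_A$. It contains the space $\clp(\cle)$ of families of polynomials, and the Hilbert space
\[
H^2(\cle)=\bigoplus_{A\subseteq I_n}H^2_{\cle_A}(\D^A).
\]
The inner product of $H^2(\cle)$, written in terms of Taylor coefficients, also pairs $\clo(\cle)$ with $\clp(\cle)$. We identify $\cle_A$ with the constants in the summand $A$. On all three spaces, define
\[
(V_if)_A=z_if_A\quad(i\in A),\qquad (V_if)_A=U_{A,i}f_A\quad(i\notin A).
\]
The adjoint $V_i^*$ acts as the backward shift in $z_i$ or as $U_{A,i}^*$, respectively. On $H^2(\cle)$, the tuple $V$ consists of doubly commuting isometries and $\clw_A(V)=\cle_A$. Consequently, if $\cle$ and $\cle'$ are definite, then any unitary $H^2(\cle)\to H^2(\cle')$ intertwining the tuples $V$ maps $\cle_A$ onto $\cle'_A$. Such a unitary is therefore an isomorphism acting coefficientwise.

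\begin{defn}
Let $\cle$ and $\cle_*$ be coefficient systems. An \emph{analytic matrix} from $\cle$ to $\cle_*$ is a family $\bT=[\Theta_{AB}]_{A\subseteq B}$ of analytic functions $\Theta_{AB}:\D^A\to\clb(\cle_B,\cle_{*A})$ such that
\[
\Theta_{AB}(z)U_{B,j}=U_{*A,j}\Theta_{AB}(z)\qquad(j\notin B).
\]
Two analytic matrices $\bT$ and $\bT'$ \emph{coincide} if there are isomorphisms $\tau:\cle\to\cle'$ and $\tau_*:\cle_*\to\cle'_*$ with $\Theta'_{AB}(z)\tau_B=\tau_{*A}\Theta_{AB}(z)$ for all $A\subseteq B$ and all $z$.
\end{defn}

We set $\Theta_{AB}=0$ if $A\not\subseteq B$. The \emph{columns} of $\bT$ are the maps
\[
\Psi_B:\cle_B\to\clo(\cle_*),\qquad\Psi_B\xi=(\Theta_{AB}(\cdot)\xi)_A,
\]
and $\Psi_B^*:\clp(\cle_*)\to\cle_B$ denotes the adjoint for the pairing. The \emph{multiplication operator} $M_{\bT}:\clp(\cle)\to\clo(\cle_*)$ is defined by
\[
M_{\bT}(z^\beta\xi)=V^\beta\Psi_B\xi\qquad(\xi\in\cle_B,\ \beta\in\Z_+^B).
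\]
It intertwines the tuples $V$.

\section{Defect systems}\label{sec:defect}

We now attach two coefficient systems to an arbitrary tuple $T$. We shall use the fact that commuting isometries have a minimal extension to commuting unitaries, unique up to unitary equivalence \cite[Chapter I, Section 6]{NF}.

We begin with the \emph{defect system of the first kind}. Fix $A\subseteq I_n$ and write $Q=Q_{A^c}(T)$. Then $T_EQT_E^*\leq Q$ for all $E$, and $T_jQT_j^*=Q$ for $j\notin A$. Hence
\begin{equation}\label{dom}
-2^nQ\leq\Omega_A(T)\leq2^nQ,\qquad T_j\Omega_A(T)T_j^*=\Omega_A(T)\quad(j\notin A).
\end{equation}
The maps $Q^{1/2}h\mapsto Q^{1/2}T_j^*h$, $j\notin A$, define commuting isometries on $\cran Q$. Denote their minimal unitary extension by $(U_j^*)_{j\notin A}$, acting on $\cll$. For $\alpha,\beta\in\Z_+^{A^c}$ we have $U^\alpha Q^{1/2}h=U^{\alpha+\beta}Q^{1/2}T^{*\beta}h$. So the subspaces $U^\alpha Q^{1/2}\clh$ increase with $\alpha$, and their union is dense in $\cll$. By \eqref{dom}, the rule
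\[
\la\omega\,U^\alpha Q^{1/2}h,U^\alpha Q^{1/2}g\ra=\la\Omega_A(T)h,g\ra
\]
consistently defines a bounded self-adjoint operator $\omega$ on $\cll$, and $U_j^*\omega U_j=\omega$. Put
\[
\cle_{*A}=\cran\omega,\qquad J_{*A}=\sgn\omega,\qquad U_{*A,j}=U_j|_{\cle_{*A}},\qquad D_{*A}=|\omega|^{1/2}Q^{1/2}.
\]
This defines a coefficient system $\cle_*$, and
\begin{equation}\label{first}
\begin{gathered}
D_{*A}^*J_{*A}D_{*A}=\Omega_A(T),\qquad D_{*A}T_j^*=U_{*A,j}^*D_{*A}\quad(j\notin A),\\
\cle_{*A}=\bigvee_{\alpha\in\Z_+^{A^c}}U_{*A}^\alpha D_{*A}\clh.
\end{gathered}
\end{equation}
For $A=I_n$ we have $Q=I$ and $\omega=\bS_n^{-1}(T,T^*)$, so $D_{*I_n}=D_{T^*}$ and $\cle_{*I_n}=\cld_{T^*}$.

From now on $\clp=\clp(\cle_*)$, and $\bm J_*=\bigoplus_AJ_{*A}$ acts coefficientwise. Define $\Pi:\clh\to\clo(\cle_*)$ by
\[
(\Pi h)_A(z)=D_{*A}R_A(z)h.
\]
Its adjoint $\Pi^*:\clp\to\clh$ is given by $\Pi^*(z^\gamma\eta)=T^\gamma D_{*A}^*\eta$ for $\eta\in\cle_{*A}$ and $\gamma\in\Z_+^A$. By \eqref{first},
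\begin{equation}\label{inter}
\Pi T_i^*=V_i^*\Pi,\qquad\Pi^*V_i=T_i\Pi^*\qquad(i\in I_n).
\end{equation}
Without a positivity assumption we cannot place $\Pi h$ in $H^2(\cle_*)$, so we work with truncations. Let $p_N(h)\in\clp$ be the sum of the terms of $\bm J_*\Pi h$ with exponents $\gamma<N$.

\begin{lem}\label{trunc}
We have $\lim_N\Pi^*V(\gamma)p_N(h)=T(\gamma)h$ for all $h\in\clh$ and $\gamma\in\Z^n$. In particular, $\Pi^*\clp$ is dense in $\clh$.
\end{lem}

\begin{proof}
For $\gamma=0$ this follows from \eqref{resol} and \eqref{first}. In general, for $N>\gamma^-$, \eqref{inter} gives $\Pi^*V(\gamma)p_N(h)=T^{\gamma^+}\Pi^*p_{N-\gamma^-}(T^{*\gamma^-}h)$.
\end{proof}

The second system depends on the following limits.

\begin{lem}\label{limit}
For $B\subseteq I_n$ and $p,q\in\clp$, the limit
\[
k_B(p,q)=\lim_{\alpha\in\Z_+^{B^c}}\la\Pi^*V^{*\alpha}p,\Pi^*V^{*\alpha}q\ra
\]
exists. It depends only on the components $p_A$ and $q_A$ with $A\subseteq B$. Moreover, $k_B(V_j^*p,V_j^*q)=k_B(p,q)$ for $j\notin B$.
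\end{lem}

\begin{proof}
If $A\not\subseteq B$, then $V^{*\alpha}$ annihilates a given polynomial in the summand $A$ for all large $\alpha\in\Z_+^{B^c}$. So we may assume that $p$ has only components with $A\subseteq B$. On these components $V_jV_j^*=I$ for $j\notin B$, and hence
\[
\|\Pi^*p\|=\|T_j\Pi^*V_j^*p\|\leq\|\Pi^*V_j^*p\|.
\]
Thus the net $\|\Pi^*V^{*\alpha}p\|$ increases. It is bounded, because
\begin{equation}\label{bound}
\|\Pi^*V^{*\alpha}(z^\gamma\eta)\|\leq\|D_{*A}\|\,\|\eta\|\qquad(\eta\in\cle_{*A},\ \gamma\in\Z_+^A,\ \alpha\in\Z_+^n).
\end{equation}
Polarization gives the existence of $k_B(p,q)$. The last assertion is clear from the definition.
\end{proof}

Define two Hermitian forms on $\clp$ by
\begin{align*}
c_B(p,q)&=\la J_{*B}\,p_B(0),q_B(0)\ra-\sum_{E\subseteq B}(-1)^{|E|}k_B(V_E^*p,V_E^*q),\\
m_B(p,q)&=\la p_B(0),q_B(0)\ra+\sum_{E\subseteq B}k_B(V_E^*p,V_E^*q).
\end{align*}
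Then $-m_B\leq c_B\leq m_B$. Let $\clm_B$ be the Hausdorff completion of $(\clp,m_B)$, and let $[p]$ denote the class of $p$. There is a self-adjoint contraction $G_B$ on $\clm_B$ such that $\la G_B[p],[q]\ra=c_B(p,q)$.

For $j\notin B$, the operator $V_j^*$ maps $\clp$ onto $\clp$ and preserves both forms. It therefore induces a unitary on $\clm_B$ that commutes with $G_B$. Put
\[
\cle_B=\cran G_B,\qquad J_B=\sgn G_B,
\]
and let $U_{B,j}^*$ be the restriction of this unitary to $\cle_B$. We call $\cle$ the \emph{defect system of the second kind}.

\section{Characteristic functions}\label{sec:char}

In this section $T$ is still arbitrary. By \eqref{bound},
\begin{equation}\label{coef}
\|[z^\gamma\eta]\|_{\clm_B}^2\leq(1+2^n\|D_{*A}\|^2)\|\eta\|^2\qquad(\eta\in\cle_{*A},\ \gamma\in\Z_+^A).
\end{equation}
So the operators $\eta\mapsto|G_B|^{1/2}[z^\gamma\eta]$ are bounded uniformly in $\gamma$. Their adjoints are the Taylor coefficients of an analytic function $\Theta_{AB}:\D^A\to\clb(\cle_B,\cle_{*A})$. This function vanishes unless $A\subseteq B$, by Lemma \ref{limit}. It intertwines $U_{B,j}$ and $U_{*A,j}$ by the definition of $U_{B,j}$.

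\begin{defn}
The \emph{characteristic function} of $T$ is the analytic matrix $\bT_T=[\Theta_{AB}]$ from $\cle$ to $\cle_*$. Equivalently, its columns are given by
\[
\Psi_B^*p=|G_B|^{1/2}[p]\qquad(p\in\clp).
\]
\end{defn}

By construction, $\Psi_B^*$ has dense range, so $\Psi_B$ is injective, and
\begin{equation}\label{factor}
\la J_B\Psi_B^*p,\Psi_B^*q\ra=c_B(p,q).
\end{equation}
We first show how to rebuild $T$ from $\bT_T$.

\begin{thm}\label{model}
For $p,q\in\clp$, the limit in
\[
(p,q)_{\bT_T}:=\la\bm J_*p,q\ra-\lim_N\sum_{B\subseteq I_n}\ \sum_{\beta\in\Z_+^B,\,\beta<N}\la J_B\Psi_B^*V^{*\beta}p,\Psi_B^*V^{*\beta}q\ra
\]
exists, and $(p,q)_{\bT_T}=\la\Pi^*p,\Pi^*q\ra$. The tuple $T$ is unitarily equivalent to the tuple induced by $V$ on the Hausdorff completion of $\clp$ in this form. Consequently, $T\cong T'$ if and only if $\bT_T$ and $\bT_{T'}$ coincide.
\end{thm}

\begin{proof}
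Fix $p,q\in\clp$ and put
\begin{equation}\label{adef}
a(\gamma)=\la\bm J_*V^{*\gamma}p,V^{*\gamma}q\ra-\la\Pi^*V^{*\gamma}p,\Pi^*V^{*\gamma}q\ra.
\end{equation}
In the notation of Lemma \ref{tele},
\[
a_{B^c}(\gamma)=\sum_{A\subseteq B}\la\bm J_*V^{*\gamma}p_A,V^{*\gamma}q_A\ra-k_B(V^{*\gamma}p,V^{*\gamma}q).
\]
Take the alternating sum over $\gamma=e_E$, $E\subseteq B$. If $A\subsetneq B$, the term indexed by $A$ does not depend on $\gamma_i$ for $i\in B\setminus A$, so it contributes zero. The term $A=B$ contributes $\la J_{*B}\,p_B(0),q_B(0)\ra$. Therefore
\begin{equation}\label{alt}
\sum_{E\subseteq B}(-1)^{|E|}a_{B^c}(e_E)=c_B(p,q).
\end{equation}
Apply this also to $V^{*\beta}p$ and $V^{*\beta}q$. Lemma \ref{tele} and \eqref{factor} then show that the limit in the statement equals $a(0)$. This is the first assertion.

By Lemma \ref{trunc} and \eqref{inter}, $\Pi^*$ now induces a unitary from the completion onto $\clh$ that intertwines $V$ and $T$.

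Suppose that $\bT_T$ and $\bT_{T'}$ coincide through $\tau$ and $\tau_*$. Acting coefficientwise, $\tau_*$ is a bijection between the spaces of polynomials. It intertwines $V_i$, $V_i^*$ and $\bm J_*$, and $(\Psi'_B)^*\tau_*=\tau_B\Psi_B^*$. So it carries $(\cdot,\cdot)_{\bT_T}$ to $(\cdot,\cdot)_{\bT_{T'}}$, and $T\cong T'$.

Conversely, let $\sigma$ be a unitary that intertwines $T$ and $T'$. It intertwines the operators $Q_F$ and $\Omega_A$. By uniqueness of minimal unitary extensions, it induces an isomorphism $\tau_*$ with $\tau_*\Pi=\Pi'\sigma$. Then $\tau_*$ preserves $c_B$ and $m_B$. Hence $[p]\mapsto[\tau_*p]$ is a unitary that intertwines $G_B$ and $G'_B$. Its restrictions to the spaces $\cle_B$ form the required isomorphism $\tau$.
\end{proof}

Next we express the principal entry in terms of $T$.

\begin{thm}\label{formula}
There are bounded operators $X_\alpha:\clh\to\cle_{I_n}$, $\alpha\in\Z_+^n\setminus\{0\}$, whose ranges span a dense subspace, such that
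\begin{align}
X_\beta^*JX_\alpha&=-\sum_{E\subseteq I_n}(-1)^{|E|}\,T(\beta-e_E)^*\,T(\alpha-e_E),\label{gram}\\
\Theta_T(z)X_\alpha&=-D_{T^*}R(z)\prod_{i:\,\alpha_i>0}(T_i-z_i)T_i^{\alpha_i-1}\prod_{i:\,\alpha_i=0}(I-z_iT_i^*).\label{expl}
\end{align}
The operator $\bm D_T=[X_{e_1}\ \cdots\ X_{e_n}]$ satisfies $\bm D_T^*J\bm D_T=\Gamma_T$ and \eqref{DPS}. The identity \eqref{kernel} also holds.
\end{thm}

\begin{proof}
Take $B=I_n$ and drop this index from $k$, $\clm$, $G$ and $\Psi$. Since $k(p,q)=\la\Pi^*p,\Pi^*q\ra$, we may identify $[p]$ with
\[
\big(p_{I_n}(0),\,(\Pi^*V_E^*p)_{E\subseteq I_n}\big)\in\cld_{T^*}\oplus\bigoplus_{E\subseteq I_n}\clh.
\]
Then $G$ is the compression to $\clm$ of $\Sigma=J_*\oplus\bigoplus_E(-1)^{|E|+1}I_\clh$. Note that $V_E^*V^\alpha=V(\alpha-e_E)$. By Lemma \ref{trunc}, for each $\alpha\in\Z_+^n$ the space $\clm$ contains
\[
x_\alpha(h):=\lim_N[V^\alpha p_N(h)]=\big(\delta_{\alpha0}J_*D_{T^*}h,\,(T(\alpha-e_E)h)_E\big).
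\]
Put $X_\alpha h=J|G|^{1/2}x_\alpha(h)$. Then $\la JX_\alpha h,X_\beta g\ra=\la\Sigma x_\alpha(h),x_\beta(g)\ra$, which gives \eqref{gram}. Similarly $\la\Psi X_\alpha h,p\ra=\la\Sigma x_\alpha(h),[p]\ra$ for all $p\in\clp$, that is,
\begin{equation}\label{column}
\Psi X_\alpha h=\delta_{\alpha0}D_{T^*}h-\sum_{E\subseteq I_n}(-1)^{|E|}V_E\,\Pi\,T(\alpha-e_E)h.
\end{equation}
For $\alpha\neq0$, the component of \eqref{column} in the summand $I_n$ is \eqref{expl}. For $\alpha=0$, the sum in \eqref{column} equals $\prod_i(I-V_iV_i^*)\Pi h=D_{T^*}h$. Since $\Psi$ is injective, $X_0=0$.

For the density assertion, it now suffices to show that the vectors $x_\alpha(h)$, $\alpha\in\Z_+^n$, span a dense subspace of $\clm$. By \eqref{first} and \eqref{coef}, the vectors $[V^\alpha J_{*A}D_{*A}h]$ do so. We claim that
\begin{equation}\label{dense}
[V^\alpha J_{*A}D_{*A}h]=\lim_{\beta\in\Z_+^{A^c}}\sum_{L\subseteq A}(-1)^{|L|}x_{\alpha+\beta+e_L}(T_L^*T^{*\beta}h).
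\end{equation}
On both sides, the first coordinate is $J_*D_{T^*}h$ if $A=I_n$ and $\alpha=0$, and it is zero otherwise. Consider the coordinate $E$ and put $\gamma=\alpha-e_E$. Suppose that $\gamma_i=-1$ for some $i\in A$. The left side vanishes because $V_i^*\cle_{*A}=\{0\}$. On the right, the terms $L$ and $L\cup\{i\}$ cancel for $i\notin L$, since $T(\mu+e_i)T_i^*=T(\mu)$ whenever $\mu_i=-1$. In the remaining case $\gamma^-\in\Z_+^{A^c}$, and \eqref{first} shows that the left side is $T^{\gamma^+}\Omega_A(T)T^{*\gamma^-}h$. For $\beta=\beta'+\gamma^-$ with $\beta'\in\Z_+^{A^c}$, the sum on the right is
\[
T^{\gamma^+}T^{\beta'}\,\bS_A^{-1}(T,T^*)\,T^{*\beta'}T^{*\gamma^-}h,
\]
which tends to the same vector. This proves \eqref{dense}.

Taking $\alpha=e_j$ in \eqref{expl} gives \eqref{DPS}. In \eqref{gram} with $\alpha=\beta=e_j$, a set $E\not\ni j$ and the set $E\cup\{j\}$ together contribute $(-1)^{|E|}T_ED_{T_j}^2T_E^*$. Now let $\beta=e_i$ and $\alpha=e_j$ with $i\neq j$, and let $E$ contain neither $i$ nor $j$. The sets $E$, $E\cup\{i\}$, $E\cup\{j\}$ and $E\cup\{i,j\}$ contribute
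\[
-(-1)^{|E|}T_E\big(T_i^*T_j-T_jT_i^*-T_jT_i^*+T_jT_i^*\big)T_E^*=(-1)^{|E|}T_E[T_j,T_i^*]T_E^*.
\]
Summing over $E$ gives $\bm D_T^*J\bm D_T=\Gamma_T$.

Finally, fix $w\in\D^n$ and $\eta\in\cld_{T^*}$. Let $p$ run through the Taylor polynomials of $\prod_i(1-z_i\bar w_i)^{-1}\eta$ in the summand $I_n$. Then
\[
[p]\to\big(\eta,(\bar w_ER(w)^*D_{T^*}\eta)_E\big)\quad\text{and}\quad\Psi^*p\to\Theta_T(w)^*\eta.
\]
Passing to these limits in both arguments of \eqref{factor} yields \eqref{kernel}.
\end{proof}

Parts (1) and (2) of Theorem \ref{A} are now proved. If $T$ is pure, then $Q_F(T)=0$ for $F\neq\emptyset$, so $\cle_{*A}=\{0\}$ for $A\ne I_n$. By Lemma \ref{limit}, $m_B=0$ for $B\neq I_n$. This proves the first half of part (3). In fact, the principal entry suffices for a larger class.

\begin{cor}
The function $\Theta_T$, together with the signatures $J$ and $J_*$, is a complete unitary invariant for the tuples such that $\bigvee_\alpha T^\alpha\cld_{T^*}=\clh$.
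\end{cor}

\begin{proof}
By \eqref{kernel}, these data determine $D_{T^*}R(z)R(w)^*D_{T^*}$, and hence all the numbers $\la T^\alpha D_{T^*}\eta,T^\beta D_{T^*}\zeta\ra$ with $\eta,\zeta\in\cld_{T^*}$. So a coincidence gives a unitary $T^\alpha D_{T^*}\eta\mapsto(T')^\alpha D_{(T')^*}\tau_*\eta$ that intertwines the tuples. The converse is contained in Theorem \ref{model}.
\end{proof}

\section{Brehmer tuples}\label{sec:brehmer}

We now decide when each of the two defect systems is definite.

Let $V$ be a tuple of doubly commuting isometries on $\clk$, and let $\clq$ be a closed subspace invariant under every $V_i^*$. For $h\in\clq$, the vector $V_i^*V^\alpha h$ equals $V^{\alpha-e_i}h$ or $V^\alpha V_i^*h$. Hence $\bigvee_\alpha V^\alpha\clq$ reduces $V$. We call $\clq$ \emph{minimal} if this span is $\clk$, or equivalently, if $\clq^\perp$ contains no nonzero reducing subspace. The dilation in the next theorem is known \cite{CV,MV,Tim}. We include its short proof.

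\begin{thm}\label{brehmer}
The system $\cle_*$ is definite if and only if $\Omega_A(T)\geq0$ for all $A$, and this holds if and only if $T$ is a Brehmer tuple. In that case $\Pi$ is an isometry into $H^2(\cle_*)$, and $\Pi\clh$ is minimal. Put $\cls=(\Pi\clh)^\perp$ and $S=V|_\cls$. Then each $\Psi_B$ is bounded from $\cle_B$ to $H^2(\cle_*)$, and
\begin{equation}\label{core}
\Psi_BJ_B\Psi_B^*=\Omega_B(S)P_\cls.
\end{equation}
Moreover, $\cls$ is the closure of $M_{\bT_T}\clp(\cle)$. Thus $T$ is unitarily equivalent to the compression of $V$ to $H^2(\cle_*)\ominus\overline{M_{\bT_T}\clp(\cle)}$.
\end{thm}

\begin{proof}
The first equivalence follows from the definition of $\omega$ in Section \ref{sec:defect}. If $T$ is a Brehmer tuple, then each $\Omega_A(T)$ is a limit of positive operators. Conversely, if all the $\Omega_A(T)$ are positive, then \eqref{resol} says that $\Pi$ is an isometry into $H^2(\cle_*)$. By \eqref{inter},
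\[
\bS_A^{-1}(T,T^*)=\Pi^*\prod_{i\in A}(I-V_iV_i^*)\,\Pi\geq0.
\]
The reducing subspace $\bigvee_\alpha V^\alpha\Pi\clh$ contains $\Omega_A(V)\Pi\clh=D_{*A}\clh$ for every $A$. By \eqref{first}, it is the whole space.

Next, $\|\Psi_B^*p\|^2\leq m_B(p,p)\leq(1+2^n)\|p\|^2$, so $\Psi_B$ is bounded. The function in \eqref{adef} is now
\[
a(\gamma)=\la V^\gamma P_\cls V^{*\gamma}p,q\ra=\la S^\gamma S^{*\gamma}P_\cls p,q\ra.
\]
Thus \eqref{alt} and \eqref{factor} give \eqref{core}. Since $J_B\Psi_B^*$ has dense range, it follows that $\cran\Psi_B=\cran\Omega_B(S)\subseteq\cls$. By \eqref{resol} applied to $S$, the subspaces $V^\beta\Psi_B\cle_B$ span a dense subspace of $\cls$.
\end{proof}

In particular, for Brehmer tuples the signatures can be ignored in the definition of coincidence.

For quotient modules of the Hardy space, the equivalence of (i) and (ii) below is due to \cite{BDDS}. For that of (ii) and (iii), see \cite{DR} and the references there. The last assertion is the standard uniqueness of the dilation.

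\begin{lem}\label{orth}
Let $V$ be a tuple of doubly commuting isometries on $\clk$, let $\cls$ be an invariant subspace, and put $S=V|_\cls$. Let $T$ be the compression of $V$ to $\clq=\cls^\perp$. Then $T$ is a Brehmer tuple, and the following are equivalent:
\begin{itemize}
\item[(i)] $T$ satisfies \textup{(O)};
\item[(ii)] $S$ is doubly commuting;
\item[(iii)] $S$ is a Brehmer tuple.
\end{itemize}
If $\clq$ is minimal, then the map $\Pi$ of $T$ extends to a unitary $\clk\to H^2(\cle_*)$ that intertwines the tuples $V$.
\end{lem}

\begin{proof}
The operator $\bS_A^{-1}(T,T^*)$ is the compression of the projection $\prod_{i\in A}(I-V_iV_i^*)$, so it is positive.

Put $Z_i=P_\clq V_i^*|_\cls$. Then $D_{T_i}^2=Z_iZ_i^*$, so $D_{T_i}D_{T_j}=0$ if and only if $Z_i^*Z_j=0$. For $i\neq j$,
\[
Z_i^*Z_j=P_\cls V_i(I-P_\cls)V_j^*|_\cls=S_j^*S_i-S_iS_j^*.
\]
Hence (i) and (ii) are equivalent. Clearly (ii) implies (iii). Assume (iii), let $i\ne j$, and put $P_i=I-S_iS_i^*$. Then $S_jP_iS_j^*\leq P_i$, so $S_j$ leaves $\ker S_i^*$ invariant. Thus $S_i^*S_j-S_jS_i^*$ vanishes on $\ker S_i^*$. It also vanishes on $\ran S_i$, and (ii) follows.

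Finally, for $h,g\in\clq$,
\[
\la V^\alpha h,V^\beta g\ra=\la T(\alpha-\beta)h,g\ra=\la V^\alpha\Pi h,V^\beta\Pi g\ra.
\]
If $\clq$ is minimal, then $V^\alpha h\mapsto V^\alpha\Pi h$ extends to the required unitary.
\end{proof}

\begin{thm}\label{definite}
For a tuple $T$, the following are equivalent.
\begin{enumerate}
\item The system $\cle$ is definite.
\item $T$ is a Brehmer tuple satisfying \textup{(O)}.
\item Both systems are definite, and $M_{\bT_T}$ extends to an isometry of $H^2(\cle)$ onto $\cls=H^2(\cle_*)\ominus\Pi\clh$.
\end{enumerate}
In this case $\Psi_B$ is an isometry of $\cle_B$ onto $\clw_B(S)$ for every $B$.
\end{thm}

\begin{proof}
Assume (1). Theorem \ref{model} gives $\la\bm J_*p,p\ra\geq0$ for all $p\in\clp$. So $\cle_*$ is definite, and $T$ is a Brehmer tuple. By \eqref{core}, $\Omega_B(S)\geq0$ for all $B$. Theorem \ref{brehmer}, applied to $S$, shows that $S$ is a Brehmer tuple. Now Lemma \ref{orth} gives (O).

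Assume (2). By Lemma \ref{orth}, $S$ is doubly commuting. So the right side of \eqref{core} is the projection onto $\clw_B(S)$. Hence $c_B\geq0$, which means that $G_B\geq0$ and $J_B=I$. The injective operator $\Psi_B$ is then an isometry onto $\clw_B(S)$, and (3) follows from \eqref{wold}. Clearly (3) implies (1).
\end{proof}

Under these conditions there is a closed formula for every column. We write $T|B$ for the subtuple $(T_i)_{i\in B}$.

\begin{prop}\label{columns}
Let $T$ be a Brehmer tuple satisfying \textup{(O)}. For every $B\subseteq I_n$, we have $\clw_B(S)\cap\cle_{*B}=\{0\}$, and the operator
\[
Y_B:\clh^B\to\cle_B,\qquad Y_B\tilde h=\Psi_B^*\sum_{j\in B}V_j\Pi h_j,
\]
has dense range. In particular, $\cle_\emptyset=\{0\}$. Moreover, $Y_{I_n}=\bm D_T$, and
\begin{align*}
(Y_B^*Y_B)_{ij}&=\lim_{\beta\in\Z_+^{B^c}}T^\beta(\Gamma_{T|B})_{ij}T^{*\beta}\qquad(i,j\in B),\\
\Psi_BY_B\tilde h&=-\lim_{\beta\in\Z_+^{B^c}}\sum_{j\in B}\sum_{E\subseteq B}(-1)^{|E|}V^\beta V_E\,\Pi\,T(e_j-e_E)T^{*\beta}h_j.
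\end{align*}
\end{prop}

\begin{proof}
Put $\cln=\clw_B(S)\cap\cle_{*B}$. Then $V_j\cln=\cln$ for $j\notin B$. So $H^2_\cln(\D^B)$ is a reducing subspace contained in $\cls$, and minimality gives $\cln=\{0\}$.

Suppose that $Y_B^*\xi=0$, and put $w=\Psi_B\xi\in\clw_B(S)$. For $j\in B$ we have $\Pi^*V_j^*w=0$, so $V_j^*w=S_j^*w=0$. For $j\notin B$, the vector $w$ lies in the range of every power of $V_j$. Hence $w\in\clw_B(V)=\cle_{*B}$. Therefore $w=0$ and $\xi=0$. For $B=\emptyset$ the domain of $Y_B$ is $\{0\}$, so $\cle_\emptyset=\{0\}$.

Since $J=I$ and $p_N(h)\to\Pi h$ in norm, we have $X_{e_j}=\Psi_{I_n}^*V_j\Pi$. Thus $Y_{I_n}=\bm D_T$. Finally, \eqref{core} and $P_\cls=I-\Pi\Pi^*$ give
\[
\Psi_B\Psi_B^*=\Omega_B(V)-\lim_{\beta\in\Z_+^{B^c}}\sum_{E\subseteq B}(-1)^{|E|}V^\beta V_E\Pi\Pi^*V_E^*V^{*\beta}.
\]
For $j\in B$ we have $\Omega_B(V)V_j=0$ and $\Pi^*V_E^*V^{*\beta}V_j\Pi=T(e_j-e_E)T^{*\beta}$. This gives the formula for $\Psi_BY_B$. Applying $\Pi^*V_i^*$ to it gives
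\[
(Y_B^*Y_B)_{ij}=-\lim_\beta T^\beta\sum_{E\subseteq B}(-1)^{|E|}T(e_i-e_E)^*T(e_j-e_E)\,T^{*\beta}.
\]
By Theorem \ref{formula} applied to $T|B$, the sum over $E$ equals $-(\Gamma_{T|B})_{ij}$.
\end{proof}

\begin{cor}\label{same}
Let $T$ be a Brehmer tuple satisfying \textup{(O)}. Then $\Gamma_T\geq0$. Formula \eqref{DPS}, with $\Gamma_T^{1/2}$ in place of $\bm D_T$, defines a contractive analytic function that coincides with $\Theta_T$.
\end{cor}

\begin{proof}
The operator $\bm D_T$ has dense range and $\bm D_T^*\bm D_T=\Gamma_T$. So $\bm D_T\tilde h\mapsto\Gamma_T^{1/2}\tilde h$ extends to a unitary from $\cle_{I_n}$ onto $\cran\Gamma_T$. Multiplication by $\Theta_T$ is a corner of the isometry $M_{\bT_T}$, so $\Theta_T$ is contractive.
\end{proof}

A tuple satisfying (P) and (S) has $\Omega_{I_n}(T)\geq0$ and $\Omega_A(T)=0$ for all other $A$. It is therefore a Brehmer tuple, and Corollary \ref{same} completes the proof of Theorem \ref{A}.

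\section{Schur matrices}\label{sec:schur}

In this section we reverse the construction: we start from a function and produce a tuple. The scheme is that of \cite[Chapter VI]{NF}.

\begin{defn}\label{def:schur}
A \emph{Schur matrix} is an analytic matrix $\bT$ from a definite system $\clf$ to a definite system $\clf_*$, with $\clf_\emptyset=\clf_{*\emptyset}=\{0\}$, such that $M_{\bT}$ extends to a contraction $H^2(\clf)\to H^2(\clf_*)$. It is \emph{purely contractive} if $\|\Theta_{BB}(0)\xi\|<\|\xi\|$ for all $B$ and all nonzero $\xi\in\clf_B$.
\end{defn}

Let $\bT$ be a Schur matrix and put $\Lambda=(I-M_{\bT}^*M_{\bT})^{1/2}$. Since $M_{\bT}$ intertwines isometries, the maps $\Lambda f\mapsto\Lambda V_if$ define commuting isometries on $\cran\Lambda$. Let $U$, acting on $\clr$, be their minimal unitary extension. Let $\widehat\clf_*$ be the definite system obtained from $\clf_*$ by placing $(\clr,U)$ at the index $\emptyset$. Then $H^2(\widehat\clf_*)=H^2(\clf_*)\oplus\clr$, and
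\[
\widehat Mf=M_{\bT}f\oplus\Lambda f
\]
defines an isometry $H^2(\clf)\to H^2(\widehat\clf_*)$ that intertwines the tuples $V$. The \emph{model tuple} $T_{\bT}$ is the compression of $V$ to
\[
\clh_{\bT}=H^2(\widehat\clf_*)\ominus\widehat MH^2(\clf).
\]
Coinciding Schur matrices clearly have unitarily equivalent model tuples. Theorem \ref{B} therefore follows from Theorems \ref{model} and \ref{definite} together with the next result.

\begin{thm}\label{bijection}
\textup{(1)} If $T$ is a c.n.u.\ Brehmer tuple satisfying \textup{(O)}, then $\bT=\bT_T^\circ$ is a purely contractive Schur matrix and $T\cong T_{\bT}$.

\textup{(2)} If $\bT$ is a purely contractive Schur matrix, then $T=T_{\bT}$ is a c.n.u.\ Brehmer tuple satisfying \textup{(O)}, and $\bT_T^\circ$ coincides with $\bT$.
\end{thm}

\begin{proof}
(1) By Proposition \ref{columns}, $\cle_\emptyset=\{0\}$. Write the isometry $M_{\bT_T}$ as $f\mapsto M_{\bT}f\oplus Kf$, where $K$ takes values in $\cle_{*\emptyset}$. Then $\bT$ is a Schur matrix. If $\|\Theta_{BB}(0)\xi\|=\|\xi\|=\|\Psi_B\xi\|$, then $\Psi_B\xi$ lies in $\cle_{*B}\cap\clw_B(S)=\{0\}$. So $\bT$ is purely contractive.

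We have $\|Kf\|=\|\Lambda f\|$ and $KV_i=U_{*\emptyset,i}K$. The subspace
\[
\cle_{*\emptyset}\ominus\bigvee_{\gamma\in\Z^n}U_{*\emptyset}^\gamma\ran K
\]
reduces $V$ to unitaries and is orthogonal to $\cls$. It thus lies in $\Pi\clh$ and gives a unitary summand of $T$, so it is zero. By uniqueness of minimal unitary extensions, $\Lambda f\mapsto Kf$ extends to a unitary $\clr\to\cle_{*\emptyset}$ that intertwines $U$ and $U_{*\emptyset}$. This unitary identifies $\widehat M$ with $M_{\bT_T}$, and hence $\clh_{\bT}$ with $\Pi\clh$.

(2) Put $\cls'=\widehat MH^2(\clf)$ and $S'=V|_{\cls'}$. Through $\widehat M$, the tuple $S'$ is unitarily equivalent to $V$ on $H^2(\clf)$. So it is doubly commuting, and $\clw_B(S')=\widehat M\clf_B$. By Lemma \ref{orth}, $T$ is a Brehmer tuple satisfying (O).

Suppose that $\clh_0\subseteq\clh_{\bT}$ reduces $T$ to unitaries. For $h\in\clh_0$ we have $\|T_ih\|=\|V_ih\|$, so $T_ih=V_ih$. Thus $V_i\clh_0=\clh_0$ for all $i$. It follows that $\clh_0$ is contained in $\clr$ and reduces $U$. Being orthogonal to $\cls'$, it is orthogonal to $\ran\Lambda$. The minimality of $U$ gives $\clh_0=\{0\}$, so $T$ is c.n.u.

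We show next that $\clh_{\bT}$ is minimal. Let $\clk_0\subseteq\cls'$ be a nonzero subspace that reduces $V$. It also reduces $S'$. By \eqref{wold} applied to $V|_{\clk_0}$, there are a set $B$ and a nonzero vector $w\in\clw_B(V)\cap\clw_B(S')$. Thus $w=\widehat M\xi$ for some $\xi\in\clf_B$, which forces $B\neq\emptyset$. Also $w$ is a constant in the summand $B$, so $w=\Theta_{BB}(0)\xi$. Since $\|w\|=\|\xi\|$, this contradicts pure contractivity.

Let $\cle$ and $\cle_*$ be the defect systems of $T$. By Lemma \ref{orth}, there is a unitary $\tau_*:H^2(\widehat\clf_*)\to H^2(\cle_*)$ that intertwines the tuples $V$ and maps $\clh_{\bT}$ onto $\Pi\clh$. By Theorem \ref{definite}, it maps $\ran\widehat M$ onto $\ran M_{\bT_T}$. Hence $\tau=M_{\bT_T}^*\tau_*\widehat M$ is a unitary from $H^2(\clf)$ onto $H^2(\cle)$ that intertwines the tuples $V$, and
\[
M_{\bT_T}\tau=\tau_*\widehat M.
\]
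As observed in Section \ref{sec:basic}, $\tau$ and $\tau_*$ are isomorphisms acting coefficientwise. Comparing the components with $A\neq\emptyset$ shows that $\bT_T^\circ$ coincides with $\bT$.
\end{proof}

It remains to identify the tuples whose Schur matrix has only one entry. Call $A\subseteq I_n$ \emph{intermediate} if $A\neq\emptyset$ and $A\neq I_n$.

\begin{prop}\label{single}
A tuple satisfying \textup{(S)} and \textup{(L)} is a Brehmer tuple. A Brehmer tuple satisfying \textup{(O)} satisfies \textup{(L)} if and only if $\cle_A=\cle_{*A}=\{0\}$ for all intermediate $A$.
\end{prop}

\begin{proof}
Assume (L). Let $A$ be intermediate, and choose $i\in A$ and $j\notin A$. The limit
\[
(I-\Delta_{T_i})(Q_{A^c}(T))=\lim_{\alpha\in\Z_+^{A^c}}T^\alpha D_{T_i^*}^2T^{*\alpha}
\]
can be computed by letting $\alpha_j\to\infty$ first, so it is zero. Hence $\Omega_A(T)=0$ and $\cle_{*A}=\{0\}$. We always have $\Omega_\emptyset(T)\geq0$, and (S) says that $\Omega_{I_n}(T)\geq0$. Theorem \ref{brehmer} now gives the first assertion.

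Let $T$ be a Brehmer tuple satisfying (O). For $i\neq j$ and $h\in\clh$,
\begin{equation}\label{asym}
\begin{split}
\|D_{T_i}T_j^{*m}h\|&=\|P_\cls V_iV_j^{*m}\Pi h\|=\|S_j^{*m}P_\cls V_i\Pi h\|\\
&\longrightarrow\|Q_{\{j\}}(S)P_\cls V_i\Pi h\|\qquad(m\to\infty).
\end{split}
\end{equation}
Assume (L), let $B$ be intermediate, and choose $j\notin B$. Since $\clw_B(S)\subseteq\ran Q_{\{j\}}(S)$, \eqref{asym} gives $\Psi_B^*V_i\Pi=0$ for all $i\in B$. So $Y_B=0$, and $\cle_B=\{0\}$ by Proposition \ref{columns}.

Conversely, suppose that the intermediate spaces vanish. Since $\cle_\emptyset=\{0\}$ as well, $S$ is pure, and the limit in \eqref{asym} is zero. Also $(I-V_iV_i^*)\Pi h$ lies in the summand $I_n$, on which $V_j$ is a shift. Therefore
\[
\|D_{T_i^*}T_j^{*m}h\|=\|V_j^{*m}(I-V_iV_i^*)\Pi h\|\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
A Schur matrix whose intermediate spaces vanish is simply a contractive analytic function $\Theta$ on $\D^n$. So Proposition \ref{single} shows that the bijection of Theorem \ref{B} restricts to the asserted one. Corollary \ref{same} identifies $\Theta_T$ with the function in \eqref{DPS}. For this function $\|\Lambda f\|=\|\Lambda_Tf\|_{L^2}$. Hence we may take $\clr=\overline{\Lambda_TL^2_{\bm\cld_T}(\T^n)}$, with $U$ the coordinate multiplications. The model is then given by Theorem \ref{bijection}(1).
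\end{proof}

\section{Concluding remarks}

We finish with a representation of all Schur functions, and with examples that explain the form of Theorem \ref{A}.

\subsection{Representing Schur functions}
Let $\Theta:\D^n\to\clb(\cll,\cll_*)$ be any contractive analytic function, and put $\cln=\ker(I-\Theta(0)^*\Theta(0))$. For $\xi\in\cln$ we have $\|\Theta\xi\|_{H^2}\leq\|\xi\|=\|\Theta(0)\xi\|$, so $\Theta\xi$ is constant. Each contraction $\Theta(z)$ is thus isometric on $\cln$, and therefore maps $\cln^\perp$ into $(\Theta(0)\cln)^\perp$. The restriction to $\cln^\perp$ is purely contractive. Theorem \ref{C} now gives the following.

\begin{cor}
Every contractive operator-valued analytic function on $\D^n$ coincides with $\Theta_T\oplus I_\cln$ for some Hilbert space $\cln$ and some c.n.u.\ tuple $T$ satisfying \textup{(S)}, \textup{(O)} and \textup{(L)}, where $\Theta_T$ is given by \eqref{DPS}. The tuple $T$ is unique up to unitary equivalence.
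\end{cor}

For $n\geq3$ this includes the functions outside the Schur--Agler class.

\subsection{The modulus of the joint defect operator}\label{ex:modulus}
Let $u_1,u_2,u_3$ be an orthonormal basis of $\mathbb{C}^3$. Put
\[
Wu_1=su_2,\qquad Wu_2=tu_3,\qquad Wu_3=0,\qquad s=\sqrt{1/2},\quad t=\sqrt{5/8}.
\]
The pair $T=(W,W)$ is pure, and
\[
\bS_2^{-1}(T,T^*)=\operatorname{diag}(1,\,1-2s^2,\,1-2t^2+s^2t^2)=\operatorname{diag}(1,0,\tfrac1{16})\geq0.
\]
The diagonal entries of $\Gamma_T$ multiply $u_2$ by $1-t^2-s^2(1-s^2)=\frac18$. The off-diagonal entries multiply it by $s^2-t^2=-\frac18$. So $\Gamma_T\tilde h=0$ for $\tilde h=(u_2,u_2)$. However, the right side of \eqref{DPS} at $z=0$ equals
\[
-2D_{T^*}Wu_2=-\tfrac t2u_3\neq0.
\]
Hence no function satisfies \eqref{DPS} with $|\Gamma_T|^{1/2}$ in place of $\bm D_T$. In our construction, $\bm D_T\tilde h$ is a nonzero neutral vector of the Kre\u{\i}n space $\cle_{I_2}$.

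\subsection{The other entries}\label{ex:entries}
Let $X$ be a c.n.u.\ contraction and let $T=(X,I)$. This is a c.n.u.\ Brehmer pair satisfying (O), and $\bS_2^{-1}(T,T^*)=0$ and $\Gamma_T=0$. So the principal entry acts between zero spaces, whatever $X$ is. Thus (L) cannot be dropped from Theorem \ref{C}.

Without (O), the row indexed by $\emptyset$ is needed even for c.n.u.\ Brehmer tuples. For $m=1,2$, let
\[
\cls_m=z_1^mH^2(\D^2)+z_2H^2(\D^2)\subseteq L^2(\T^2).
\]
Let $S$ be the restriction of the coordinate multiplications to $\cls_m$, and let $T^{(m)}$ be their compression to $\cls_m^\perp$. Neither $\cls_m$ nor $\cls_m^\perp$ contains a nonzero reducing subspace. So $T^{(m)}$ is c.n.u., and Lemma \ref{orth} gives $\cle_{*A}=\{0\}$ for $A\neq\emptyset$. We have $\Omega_B(S)=0$ for $B\neq I_2$. The operator $\Omega_{I_2}(S)$ has rank three, with eigenvalues $1,1,-1$ and eigenvectors $z_1^m$, $z_2$, $z_1^mz_2$. By \eqref{core}, the two characteristic functions coincide once the row indexed by $\emptyset$ is deleted.

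On the other hand, $T^{(1)}\not\cong T^{(2)}$. Otherwise Lemma \ref{orth} would make the two restrictions $S$ unitarily equivalent. But the range of $[S_1^*,S_2]$ is spanned by $z_1^{m-1}z_2$, and this vector lies in $\ker S_1^*$ only when $m=1$.

\subsection{The indefinite case}
Theorem \ref{B} describes exactly which matrices are characteristic functions when the signatures are trivial. We have no comparable function-theoretic description when they are not, and in that case we do not assert that the entries of $\bT_T$ are bounded.

\end{document}
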